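\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\FillRad}{FillRad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

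\title[Quaternionic projective spaces persist]{Quaternionic projective spaces persist to the tetrahedral scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The filling radius of a closed Riemannian manifold measures how long its fundamental class persists in the Vietoris--Rips filtration. For complex projective spaces it was recently shown to converge to one third of the diameter, the largest value possible. We solve the corresponding problem for quaternionic projective spaces, where the answer is different. Specifically, with projective lines normalized to be unit spheres, we prove that the integral filling radius of $\HP^n$ is less than $\frac12\arccos(-\frac13)$ and converges to this number. We also show that the filling radius with coefficients in $\Z/3$ equals $\frac12\arccos(-\frac15)$ for every $n$. The limit is the scale below which any four points have a center. We pass from this fact about four points to the fundamental class by studying the symmetries of limits of random samples.
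\end{abstract}

\maketitle

\section{Introduction}

Persistent homology records the scales at which the homology classes of a metric space appear and disappear. For a closed oriented Riemannian manifold $M$, one class is always available: the fundamental class. It is present at all small scales of the Vietoris--Rips filtration, and the scale at which it dies is twice Gromov's \emph{filling radius} $\FillRad(M)$~\cite{Gromov83,LMO}.

Few filling radii are known, and the compact symmetric spaces of rank one have been the main test case. Katz computed the filling radii of spheres and real projective spaces, and proved that $\FillRad(M)\le\frac13\diam M$ for every $M$~\cite{Katz83}. He later computed the rational filling radius of $\CP^n$, found that torsion makes the integral filling radius of $\CP^3$ larger, and asked how the integral values behave as $n$ grows~\cite{Katz91}. Zhao, Gan and Yu have now determined these values, and they converge to one third of the diameter~\cite{ZGY}.

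Here we consider the remaining infinite family, the quaternionic projective spaces. Scale $\HP^n$ so that its projective lines are unit $4$-spheres. Its diameter is then $\pi$, and the bounds in~\cite{Katz83} read
\[
 0.886\ldots=\tfrac12\arccos\left(-\tfrac15\right)\le\FillRad(\HP^n)\le\tfrac{\pi}{3}=1.047\ldots.
\]
To our knowledge, neither has been improved for large $n$. We will show that the limit exists and lies strictly between them.

\subsection{Main results: four points determine the limit}

The edge length of a regular tetrahedron inscribed in a unit sphere is $\arccos(-\frac13)$. We call this the \emph{tetrahedral scale}. We prove that the integral fundamental class of $\HP^n$ always dies before this scale (Theorem~\ref{thm:upper}). We also prove that it is alive at any given smaller scale once $n$ is large (Theorem~\ref{thm:lower}). Together these give our main result.

\begin{theorem}\label{thm:main}
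For every $n\ge1$ we have $\FillRad(\HP^n)<\frac12\arccos(-\frac13)$, and
\[
 \lim_{n\to\infty}\FillRad(\HP^n)=\tfrac12\arccos\left(-\tfrac13\right)=0.955\ldots.
\]
\end{theorem}

So the limit is the filling radius of the unit $2$-sphere, although the lines of $\HP^n$ have dimension four. The coefficients matter. For one choice of them we obtain the exact value in every dimension.

\begin{theorem}\label{thm:mod3}
For every $n\ge1$ we have $\FillRad(\HP^n;\Z/3)=\frac12\arccos(-\frac15)$.
\end{theorem}

\subsection{A framework for lower bounds: survival from symmetry}

A probability measure on $\HP^n$ has a covariance operator. If the largest eigenvalue is simple, then its eigenline is a \emph{center} for the measure. When all measures of small diameter have centers, we get a retraction onto $\HP^n$, and the fundamental class survives. This argument stops at the scale $\arccos(-\frac15)$.

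Beyond that scale some measures have two competing eigenlines, with characteristic classes $a$ and $b$. The fundamental class still survives for large $n$ if $a-b$ is rationally nilpotent, with an exponent that does not depend on $n$. To obtain such an exponent, we replace a measure by the law of the inner products of a random sample. These laws lie in one compact space for all $n$. Nilpotence then reduces to a statement about the circles of symmetries of a limiting measure: each must rotate the two eigenlines at the same speed. We deduce this from the fact that below the tetrahedral scale, measures on at most four points still have centers.

\subsection{Expected uses and limitations}

Our lower bound needs no classification of the critical configurations of the diameter. Its only metric input is an inequality for four points, so the method may be useful for other families of homogeneous spaces. The price is that it relies on compactness. We obtain no rate of convergence, and we do not determine the integral filling radius of $\HP^n$ for any individual $n\ge2$.

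\subsection{Related work}

The closest work is that of Katz~\cite{Katz91} and of Zhao, Gan and Yu~\cite{ZGY}, both on $\CP^n$. Filling a projective space along a family of its lines comes from these papers. The Mayer--Vietoris step in Section~\ref{sec:extend}, with its divided difference and binomial coefficients, follows the pattern of~\cite{ZGY}. There the required vanishing is proved by a combinatorial analysis that yields exact values; our proof of it is different.

Lemma~\ref{lem:cone} is a version with parameters of Katz's cone construction~\cite{Katz83}; compare~\cite{CG}. Spaces of measures were introduced as models for Vietoris--Rips complexes in~\cite{AAF}, and odd trigonometric polynomials were used to study them in~\cite{ABF}. Deducing nilpotence from stabilizers is a standard method in equivariant cohomology~\cite{Quillen}. Lemmas~\ref{lem:limit} and~\ref{lem:reconstruct} adapt the Dovbysh--Sudakov representation of random Gram matrices~\cite{DS} and the reconstruction theorem of Gromov and Vershik~\cite{Gromov99,Vershik}. We prove the versions that we need.

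\section{Background}

This section fixes our notation and collects some standard facts. General references are \cite{Gromov83,LMO} for the filling radius, \cite{Hatcher,MS} for topology, and \cite{Dudley,Kallenberg} for probability. Homology and cohomology are singular, with integer coefficients unless others are shown.

\subsection{The filling radius}

Let $M$ be a closed connected oriented Riemannian manifold. The map $x\mapsto d_x=d(x,\cdot)$ embeds $M$ isometrically in $L^\infty(M)$. Let $U_r(M)$ be the open $r$-neighborhood of the image. For a ring $R$, the \emph{filling radius} $\FillRad(M;R)$ is the infimum of the $r>0$ for which the fundamental class $[M]$ vanishes in $H_*(U_r(M);R)$. We write $\FillRad(M)$ when $R=\Z$.

\subsection{Measures of bounded diameter}

Let $\cV(M,s)$ be the space of Borel probability measures on $M$ whose support has diameter at most $s$. We give it the weak topology, which is metrizable. Let $\delta\colon M\to\cV(M,s)$ send a point to its Dirac measure.

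\begin{lemma}\label{lem:measures}
The map $\delta\colon M\to\cV(M,2r)$ factors up to homotopy through the inclusion $M\to U_r(M)$.
\end{lemma}

\begin{proof}
For $f\in U_r(M)$, let $\mu_f$ be the probability measure whose density at $y$ is proportional to $\max\{r-\|f-d_y\|,0\}$. It depends continuously on $f$, and its support has diameter at most $2r$. If $f=d_x$, then the support lies in the closed ball of radius $r$ about $x$. So the straight line from $\mu_{d_x}$ to $\delta_x$ stays in $\cV(M,2r)$.
\end{proof}

\subsection{Quaternionic projective space}\label{sec:HP}

Write $\HH=\C\oplus\C\jj$. Scalars act on $\HH^{n+1}$ on the right, and $\ip{u}{v}=\sum\bar u_iv_i$. A \emph{unitary} map is an $\HH$-linear surjective isometry. We use the same letter for a unit vector and for the point of $\HP^n$ that it spans. The metric is given by
\begin{equation}\label{eq:metric}
 \cos d(y,y')=2|\ip{y}{y'}|^2-1.
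\end{equation}
Thus $d(y,y')<\arccos(-\frac13)$ if and only if $|\ip{y}{y'}|^2>\frac13$. The map sending a unit vector $(\alpha,\beta)\in\HH^2$ to $(2\beta\bar\alpha,|\alpha|^2-|\beta|^2)$ is an isometry from $\HP^1$ to the unit sphere $S^4\subset\HH\oplus\R$.

\subsection{Covariance}

For a vector $y$, define the operator $P_y$ by $P_yu=y\ip{y}{u}$. Hermitian operators carry the real inner product $\re\tr(AB)$, and $\re\tr(P_yP_{y'})=|\ip{y}{y'}|^2$. The \emph{covariance} of a probability measure $\mu$ on $\HP^n$ is $\rho=\int P_y\,d\mu(y)$. It has an orthonormal eigenbasis, and its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots\ge0$ sum to $1$. If $y$ and $y'$ are sampled independently from $\mu$, then
\begin{equation}\label{eq:trace}
 \E|\ip{y}{y'}|^2=\E\ip{y}{\rho y}=\sum_i\lambda_i^2\le\lambda_1.
\end{equation}
If $\lambda_1>\lambda_2$, we call the eigenline of $\lambda_1$ the \emph{center} of $\mu$. It depends continuously on $\mu$, and the center of $\delta_y$ is $y$.

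\subsection{Quaternionic line bundles}

A quaternionic line bundle $L$ is a complex bundle of rank two with $c_1(L)=0$. If $L$ contains a complex line bundle $\ell$, then $L=\ell\oplus\ell\jj\cong\ell\oplus\bar\ell$, and so
\begin{equation}\label{eq:c2}
 c_2(L)=-c_1(\ell)^2.
\end{equation}
If $E=L\oplus L'$ is a sum of quaternionic line bundles with second Chern classes $a$ and $b$, then $c_2(E)=a+b$ and $c_4(E)=ab$. The second Chern class of the tautological bundle generates the ring $H^*(\HP^n)$.

\subsection{Sampling and coupling}\label{sec:sampling}

We use two facts about Polish spaces. First, the empirical measures of an independent sample from a probability measure almost surely converge weakly to that measure~\cite[Section~11.4]{Dudley}. Second, if Borel maps $f$ and $f'$ push two probability measures forward to the same measure, then there are random elements $X$ and $X'$ with the given laws such that $f(X)=f'(X')$ almost surely. This follows by disintegrating both measures over their common image~\cite{Kallenberg}.

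\section{Filling along projective lines}

In this section we sweep out $\HP^n$ by projective lines and cone off each line over a subset of two orthogonal circles. This will prove the following.

\begin{theorem}\label{thm:upper}
Let $n\ge1$.
\begin{enumerate}
\item $\FillRad(\HP^n)<\frac12\arccos(-\frac13)$.
\item If $p$ is an odd prime and $\gamma=\cos(\pi/p)$, then $\FillRad(\HP^n;\Z/p)\le\frac12\arccos\bigl(-\frac{\gamma}{2+\gamma}\bigr)$.
\end{enumerate}
\end{theorem}

\subsection{Cones in families}

\begin{lemma}\label{lem:cone}
Let $\varpi\colon W\to B$ be a continuous surjection of compact metric spaces, let $w\colon W\to M$ be continuous, and let $\cY\subset W$ be closed. Put $Y_b=w(\cY\cap\varpi^{-1}(b))$. Suppose that each $Y_b$ has diameter at most $2r$, and that each $w(x)$ is within distance $2r$ of a point of $Y_{\varpi(x)}$. Then for every $r'>r$, the map $W\to U_{r'}(M)$ given by $w$ factors up to homotopy through $B$.
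\end{lemma}

\begin{proof}
Fix $r_1$ with $r<r_1<r'$. The function $g_b=d(\cdot,Y_b)+r$ satisfies $\|g_b-d_y\|\le r$ for all $y\in Y_b$. Since $\cY$ is compact, $Y_{b'}$ lies within $r_1-r$ of $Y_b$ whenever $b'$ is close to $b$. For such $b'$ we have $\|g_b-d_y\|\le r_1$ for all $y\in Y_{b'}$. A partition of unity on $B$ therefore gives a continuous family of functions $f_b$ with $\|f_b-d_y\|\le r_1$ for all $y\in Y_b$.

Let $x\in W$ and $b=\varpi(x)$. Define $f'_x$ pointwise as the point nearest to $f_b$ in the interval $I=[d_{w(x)}-r_1,\,d_{w(x)}+r_1]$. Then $f'_x$ is continuous in $x$, and $\|f'_x-d_{w(x)}\|\le r_1$. Choose $y\in Y_b$ with $d(w(x),y)\le2r$. At each point of $M$, the interval $[d_y-r_1,\,d_y+r_1]$ meets $I$ and contains $f_b$, so it contains $f'_x$. Hence both $f'_x$ and $f_b$ lie within $r_1$ of $d_y$. It follows that the straight lines from $d_{w(x)}$ to $f'_x$ and from $f'_x$ to $f_b$ stay in $U_{r'}(M)$.
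\end{proof}

\subsection{A family of lines}

Write $\HH^{n+1}=e_0\HH\oplus\HH^n$. Let $S$ be the unit sphere of a complex subspace of $\HH^n$ of complex dimension $2n-1$. Each $v\in S$ determines the projective line of points $e_0\alpha+v\beta$, which we identify with $S^4$ as in Section~\ref{sec:HP}. For $\sigma\in S^1\subset\C$, the pairs $(v,(q,h))$ and $(v\sigma,(\sigma^{-1}q,h))$ in $S\times S^4$ describe the same point of $\HP^n$. So for each closed subgroup $G\subset S^1$ we have an $S^4$-bundle and a map
\[
 W_G=(S\times S^4)/G\longrightarrow B_G=S/G,\qquad w\colon W_G\longrightarrow\HP^n.
\]
The map $w$ is isometric on each fiber, and $B_G$ is a manifold of dimension at most $4n-3$.

\begin{lemma}\label{lem:degree}
Let $(G,R)$ be $(S^1,\Z)$, or $(\Z/p,\Z/p)$ with $p$ prime. Then $[\HP^n]$ lies in the image of $w_*\colon H_{4n}(W_G;R)\to H_{4n}(\HP^n;R)$.
\end{lemma}

\begin{proof}
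Let $G=S^1$. Then $B_G=\CP^{2n-2}$; let $u$ be its hyperplane class. The space $W_G$ is the quaternionic projectivization of the bundle $E$ with fibers $e_0\HH\oplus v\HH$. By \eqref{eq:c2}, $c_2(E)=-u^2$ and $c_4(E)=0$. Let $a$ be the second Chern class of the tautological bundle on $W_G$. It is the pullback by $w$ of a generator of $H^4(\HP^n)$, it restricts to a generator on each fiber, and it satisfies $a^2=-u^2a$. Hence $a^n=(-u^2)^{n-1}a$ evaluates to $\pm1$ on $W_G$, and $w$ has degree $\pm1$.

The map $W_{\Z/p}\to W_{S^1}$ is a principal circle bundle with Euler class $\pm pu$. By the Gysin sequence it is surjective on homology with coefficients in $\Z/p$.
\end{proof}

\subsection{Two orthogonal circles}

\begin{lemma}\label{lem:circles}
Let $(G,R)$ be as in Lemma~\ref{lem:degree} and let $0<\gamma\le1$. Suppose that $A\subset S\times S^1$ is closed and invariant under $(v,\omega)\mapsto(v\sigma,\sigma^{-1}\omega)$ for $\sigma\in G$. Suppose also that each slice $A_v\subset S^1$ meets every closed half circle, and that $\re(\bar\omega\omega')\ge-\gamma$ for all $\omega,\omega'\in A_v$. Then
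\[
 \FillRad(\HP^n;R)\le\tfrac12\arccos\Bigl(-\frac{\gamma}{2+\gamma}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $h=\sqrt{\gamma/(2+\gamma)}$ and $2r=\arccos(-h^2)$. In the sphere over $v\in S$, consider the points
\[
 \bigl(\sqrt{1-h^2}\,\omega,\ h\bigr)\quad\text{and}\quad\bigl(\sqrt{1-h^2}\,\omega\jj,\ -h\bigr),\qquad\omega\in A_v.
\]
They form a closed subset $\cY$ of $W_G$. Two points of the same kind have Euclidean inner product at least $h^2-(1-h^2)\gamma=-h^2$. Since $\C$ is orthogonal to $\C\jj$, two points of different kinds have inner product $-h^2$. So each fiber of $\cY$ has diameter at most $2r$.

Since $A_v$ meets every closed half circle, each point in the upper hemisphere of $S^4$ has nonnegative inner product with some point of the first kind. The same holds for the lower hemisphere and the second kind. So each point of $S^4$ is within $\pi/2\le2r$ of the fiber of $\cY$.

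By Lemma~\ref{lem:cone}, for $r'>r$ the map $W_G\to U_{r'}(\HP^n)$ factors up to homotopy through $B_G$. Since $H_{4n}(B_G;R)=0$, Lemma~\ref{lem:degree} shows that $[\HP^n]$ vanishes in $U_{r'}(\HP^n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For (2), apply Lemma~\ref{lem:circles} with $G=\Z/p$ and with $A_v$ the set of $p$th roots of unity.

For (1), let $v_1,\ldots,v_{2n-1}$ be complex coordinates of $v\in S$, and put
\[
 F_v(\omega)=\re\sum_{i=1}^{2n-1}(v_i\omega)^{2i+1},\qquad\omega\in S^1.
\]
This function is not identically zero, it satisfies $F_v(-\omega)=-F_v(\omega)$, and it is orthogonal to $\re(\bar\zeta\omega)$ for every $\zeta\in S^1$. Suppose that $F_v\le0$ on the half circle $\re(\bar\zeta\omega)\ge0$. Then $F_v(\omega)\re(\bar\zeta\omega)$ is nowhere positive and has integral zero, which forces $F_v=0$. So $F_v$ has a positive maximum on each closed half circle. By compactness, all of these maxima are at least some $\eta>0$.

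Let $A=\{(v,\omega):F_v(\omega)\ge\eta\}$. This set is closed and $S^1$-invariant, and no slice contains an antipodal pair. By compactness it satisfies the hypotheses of Lemma~\ref{lem:circles} for some $\gamma<1$. For this $\gamma$ we have $\gamma/(2+\gamma)<\frac13$.
\end{proof}

\section{Centers of configurations}

In this section we study which measures have centers. Below the scale $\arccos(-\frac15)$ all of them do. Below the tetrahedral scale those supported on four points do, and we use this to restrict circle actions.

\subsection{Arbitrary configurations}

The next result recovers Katz's lower bound~\cite{Katz83}. We give a proof in order to have it for all coefficients.

\begin{proposition}\label{prop:jung}
If $s<\arccos(-\frac15)$, then every $\mu\in\cV(\HP^n,s)$ has a center.
\end{proposition}

\begin{proof}
Sample $y,y'$ independently from $\mu$. Let $t=|\ip{y}{y'}|^2$ and $T=\E t=\sum\lambda_i^2$. Suppose that $\lambda_1=\lambda_2$. Then $T\le\lambda_1\le\frac12$ and $\sum\lambda_i^4\le\lambda_1^2T\le T^2/2$.

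Let $(e_i)$ be an orthonormal eigenbasis of $\rho$. Let $g_i$ be independent isotropic Gaussians in $\HH$ with $\E|g_i|^2=1$, so that $\E|g_i|^4=\frac32$. Put $\xi=\sum\sqrt{\lambda_i}\,e_ig_i$ and let $\xi'$ be an independent copy. For a fixed vector $u$ we have $\E|\ip{u}{\xi}|^4=\frac32\ip{u}{\rho u}^2$. Therefore
\[
 \E|\ip{y}{\xi}|^4\ge\tfrac32T^2,\qquad
 \E|\ip{\xi}{\xi'}|^4=\tfrac32\Bigl(T^2+\tfrac12\sum\lambda_i^4\Bigr)\le\tfrac{15}{8}T^2.
\]
Now $|\ip{u}{v}|^4$ is the inner product of $P_u\otimes P_u$ and $P_v\otimes P_v$. So the Cauchy--Schwarz inequality gives $(\E|\ip{y}{\xi}|^4)^2\le\E t^2\cdot\E|\ip{\xi}{\xi'}|^4$, and hence $\E t^2\ge\frac65T^2$.

On the other hand, $t>\frac25$ by \eqref{eq:metric}, and $t<1$ with positive probability. So $\E(t-\frac25)(1-t)>0$, that is, $\E t^2<\frac75T-\frac25$. The two bounds give $(2T-1)(3T-2)<0$, contradicting $T\le\frac12$.
\end{proof}

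\begin{proof}[Proof of Theorem~\ref{thm:mod3}]
If $2r<\arccos(-\frac15)$, then the center is a continuous left inverse of $\delta\colon\HP^n\to\cV(\HP^n,2r)$. By Lemma~\ref{lem:measures}, the fundamental class is nonzero in $U_r(\HP^n)$. The upper bound is Theorem~\ref{thm:upper}(2) with $p=3$ and $\gamma=\frac12$.
\end{proof}

\subsection{Four points}

Call a set of unit vectors a \emph{clique} if $|\ip{y}{y'}|^2>\frac13$ for any two of its members.

\begin{lemma}\label{lem:four}
A probability measure supported on at most four points of a clique has a center.
\end{lemma}

\begin{proof}
If there is one atom, this is clear. Otherwise let $w_i$ be the weights of the atoms, so that $\sum w_i^2\ge\frac14$. By \eqref{eq:trace},
\[
 \lambda_1>\sum w_i^2+\tfrac13\Bigl(1-\sum w_i^2\Bigr)\ge\tfrac12 .
\]
Since the eigenvalues sum to $1$, the largest one is simple.
\end{proof}

\subsection{Circle actions}

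Let $\sigma\mapsto g_\sigma$ be a continuous unitary action of $S^1$ on a finite-dimensional quaternionic inner product space. Write $O(u)$ for the orbit of a unit vector $u$.

\begin{proposition}\label{prop:weights}
Let $z,z',y,y'$ be unit vectors with $g_\sigma z=z\sigma^k$ and $g_\sigma z'=z'\sigma^l$, where $k,l\in\Z$. Suppose that $O(y)\cup O(y')$ is a clique, and that $|\ip{z}{y}|^2>\frac13$ and $|\ip{z'}{y'}|^2>\frac13$. Then $k=\pm l$.
\end{proposition}

\begin{proof}
Let $u_0,\ldots,u_j$, with $j\le3$, be unit vectors such that the union of their orbits is a clique. Repetitions are allowed. For $\zeta$ in the unit sphere $S^{2j+1}\subset\C^{j+1}$, consider the measure that gives weight $|\zeta_i|^2$ to the point $g_{\zeta_i/|\zeta_i|}u_i$ for each $\zeta_i\ne0$. It depends continuously on $\zeta$, and by Lemma~\ref{lem:four} it has a center $\Lambda(\zeta)$. We have $\Lambda(\sigma\zeta)=g_\sigma\Lambda(\zeta)$. So the lines $\Lambda(\zeta)$ form an equivariant bundle, which descends to a quaternionic line bundle on $\CP^j$.

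When $j=2$, let $\kappa(u_0,u_1,u_2)\in\Z$ be the value of its second Chern class on $\CP^2$. When $j=3$, the bundle restricts on the four coordinate planes of $\CP^3$ to the bundles of the four triples. These planes are homologous, so the four triples have the same value of $\kappa$.

Suppose that $O(u)\cup O(u')$ is a clique. Applying this observation to the lists $(u,u,u,u')$, $(u,u,u',u')$ and $(u,u',u',u')$, we get $\kappa(u,u,u)=\kappa(u',u',u')$. Since $|\ip{z}{g_\sigma y}|=|\ip{z}{y}|$, the set $O(z)\cup O(y)$ is a clique, and so is $O(y')\cup O(z')$. Hence
\[
 \kappa(z,z,z)=\kappa(y,y,y)=\kappa(y',y',y')=\kappa(z',z',z').
\]
For the list $(z,z,z)$ the center is always $z\HH$. It contains the complex line $z\C$, on which the circle acts with weight $k$. So $\kappa(z,z,z)=-k^2$ by \eqref{eq:c2}. In the same way $\kappa(z',z',z')=-l^2$.
\end{proof}

\section{Persistence of the fundamental class}

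In this section we prove the lower bound, in the following stronger form.

\begin{theorem}\label{thm:lower}
Let $0<2r<\arccos(-\frac13)$. There is an integer $N\ge1$, depending only on $r$, with the following property. For every $n$, the image of $[\HP^n]$ in $H_{4n}(U_r(\HP^n))$ has infinite order or has order divisible by $n/\gcd(n,N!)$.
\end{theorem}

\subsection{Measures with two large eigenvalues}

We fix some notation for the rest of the paper. Let $c=\cos r$, so that $c^2>\frac13$, and choose $\tau$ with $\frac13<\tau<c^2$. Let $\cV_n=\cV(\HP^n,2r)$. By \eqref{eq:metric}, any two points in the support of a measure in $\cV_n$ satisfy $|\ip{y}{y'}|\ge c$. So $\lambda_1\ge c^2$ by \eqref{eq:trace}, and $\cV_n$ is covered by the open sets
\[
 \cA_n=\{\mu:\lambda_1>\lambda_2\},\qquad\cB_n=\{\mu:\lambda_2>\tau\}.
\]
On $\cB_n$ we have $\lambda_3\le\frac13<\lambda_2$. So the eigenvectors for $\lambda_1$ and $\lambda_2$ span a quaternionic vector bundle $E$ of rank two over $\cB_n$. Let $P_n\to\cB_n$ be the bundle of quaternionic lines in $E$. Let $a,b\in H^4(P_n)$ be the second Chern classes of the tautological line and of its orthogonal complement in $E$.

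\begin{proposition}\label{prop:nilpotent}
There is an integer $N\ge1$ such that $(a-b)^N=0$ in $H^*(P_n;\Q)$ for every $n$.
\end{proposition}

We prove this in the next three subsections.

\subsection{Limits of random samples}

Let $\ell^2$ be the quaternionic Hilbert space with orthonormal basis $e_1,e_2,\ldots$. Let $\nu$ be a Borel probability measure on the closed unit ball of $\ell^2$ or of $\HH^{n+1}$, and let $z,z'$ be unit vectors. Sample $y_1,y_2,\ldots$ independently from $\nu$, and let $\Phi(\nu,z,z')$ be the law of the array
\[
 \Bigl((\ip{y_i}{y_j})_{i<j},\ (\ip{z}{y_i})_i,\ (\ip{z'}{y_i})_i\Bigr).
\]
The array lies in a countable product $\Omega$ of closed unit balls of $\HH$. The space of probability measures on $\Omega$ is compact and metrizable. The torus $\mathbb T=S^1\times S^1$ acts on it: $(\sigma,\sigma')$ multiplies the last two families of entries on the left by $\bar\sigma$ and $\bar\sigma'$. This sends $\Phi(\nu,z,z')$ to $\Phi(\nu,z\sigma,z'\sigma')$.

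Let $F_n$ be the space of triples $(\mu,z,z')$, where $\mu\in\cB_n$ and $(z,z')$ is an orthonormal basis of the fiber of $E$ at $\mu$. We identify $\mu$ with its unique lift to the unit sphere that is invariant under unit quaternions. The torus $\mathbb T$ acts freely on $F_n$, and $\Phi$ is continuous and equivariant on $F_n$. Let $\cX$ be the closure of $\bigcup_n\Phi(F_n)$. It is a compact metrizable $\mathbb T$-space that does not depend on $n$.

The covariance $\rho_\nu=\int P_y\,d\nu$ of a measure on the unit ball of $\ell^2$ is a compact positive semidefinite operator. Its kernel is the orthogonal complement of $\supp\nu$. Supports are taken in the norm topology.

\begin{lemma}\label{lem:limit}
Each point of $\cX$ equals $\Phi(\nu,e_1,e_2)$ for some probability measure $\nu$ on the closed unit ball of $\ell^2$ such that
\begin{enumerate}
\item $|\ip{y}{y'}|\ge c$ for all $y,y'\in\supp\nu$, and
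\item $\rho_\nu$ preserves $e_1\HH\oplus e_2\HH$, and its eigenvalues there are at least $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the point as the limit of $\Phi(\mu_j,z_j,z_j')$ with $(\mu_j,z_j,z_j')\in F_{n_j}$. Embed $\HH^{n_j+1}$ isometrically in $\ell^2$ by sending $z_j$ to $e_1$, $z_j'$ to $e_2$, and orthonormal eigenvectors for $\lambda_3,\lambda_4,\ldots$ to $e_3,e_4,\ldots$. In the weak topology the unit ball of $\ell^2$ is compact and metrizable, and it has the same Borel sets as in the norm topology. Passing to a subsequence, we may assume that $\mu_j$ converges to a probability measure $\nu$ on this compact space. The matrix entries of the covariances converge, which gives (2).

Let $\Pi_m$ be the projection onto the first $m\ge2$ coordinates. If $y,y'$ are sampled independently from $\mu_j$, then
\[
 \E\bigl|\ip{y}{y'}-\ip{\Pi_my}{\Pi_my'}\bigr|^2=\sum_{i>m}\lambda_i^2\le\lambda_{m+1}\le\frac1m .
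\]
Let $\psi$ be a Lipschitz function of finitely many entries of the array. By this estimate, replacing each $y_i$ by $\Pi_my_i$ changes $\E\psi$ by $O(m^{-1/2})$, uniformly in $j$. After the replacement, $\E\psi$ converges as $j\to\infty$ to the corresponding expectation for $\nu$. As $m\to\infty$, the latter converges to the integral of $\psi$ against $\Phi(\nu,e_1,e_2)$, by dominated convergence. Hence $\Phi(\mu_j,z_j,z_j')\to\Phi(\nu,e_1,e_2)$.

The condition $|\ip{y_1}{y_2}|\ge c$ defines a closed subset of $\Omega$ that has full measure for each $j$. So it holds for $\nu\times\nu$-almost every pair. By continuity it holds on $\supp\nu\times\supp\nu$, which gives (1).
\end{proof}

\subsection{Symmetries of a limit}

Let $\nu$ be as in Lemma~\ref{lem:limit}, and let $K$ be the closed span of $\supp\nu$. By (2), $K$ contains $e_1$ and $e_2$.

\begin{lemma}\label{lem:reconstruct}
Suppose that $(\sigma,\sigma')\in\mathbb T$ fixes $\Phi(\nu,e_1,e_2)$. Then there is a unitary map $g$ of $K$ that preserves $\nu$ and satisfies $ge_1=e_1\sigma$ and $ge_2=e_2\sigma'$.
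\end{lemma}

\begin{proof}
By Section~\ref{sec:sampling}, there are sequences $(y_i)$ and $(y_i')$ in $\supp\nu$, both with empirical measures converging to $\nu$, such that
\[
 \ip{y_i}{y_j}=\ip{y_i'}{y_j'}\quad(i\ne j),\qquad
 \ip{e_1}{y_i}=\ip{e_1\sigma}{y_i'},\qquad
 \ip{e_2}{y_i}=\ip{e_2\sigma'}{y_i'}.
\]
Every tail of either sequence is dense in $\supp\nu$.

We claim that the norms also agree. Fix $i$ and choose indices $j_m\to\infty$ with $y_{j_m}\to y_i$. For $h\ne i$ and large $m$,
\[
 \ip{y_h'}{y_{j_m}'}=\ip{y_h}{y_{j_m}}\longrightarrow\ip{y_h}{y_i}=\ip{y_h'}{y_i'}.
\]
The vectors $y_h'$ with $h\ne i$ span a dense subspace of $K$, so the bounded sequence $y_{j_m}'$ converges weakly to $y_i'$. Therefore $|y_i'|^2=\lim\ip{y_i'}{y_{j_m}'}=\lim\ip{y_i}{y_{j_m}}=|y_i|^2$.

It follows that $y_i\mapsto y_i'$ extends to a unitary map $g$ of $K$. It carries one sequence of empirical measures to the other, so it preserves $\nu$. Finally, $\ip{ge_1}{y_i'}=\ip{e_1}{y_i}=\ip{e_1\sigma}{y_i'}$ for all $i$, so $ge_1=e_1\sigma$. The argument for $e_2$ is the same.
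\end{proof}

\begin{lemma}\label{lem:stabilizer}
Let $k$ and $l$ be coprime integers. If the circle $\{(\sigma^k,\sigma^l):\sigma\in S^1\}$ fixes a point of $\cX$, then $k=\pm l$.
\end{lemma}

\begin{proof}
Write the point as $\Phi(\nu,e_1,e_2)$. Let $\Gamma$ be the group of unitary maps $g$ of $K$ that preserve $\nu$ and satisfy
\begin{equation}\label{eq:chi}
 ge_1=e_1\sigma^k,\qquad ge_2=e_2\sigma^l
\end{equation}
for some $\sigma\in S^1$. Since $k$ and $l$ are coprime, $g$ determines $\sigma$. By Lemma~\ref{lem:reconstruct}, every $\sigma$ occurs.

By Lemma~\ref{lem:limit}(2), the averages of $|\ip{e_1}{y}|^2$ and $|\ip{e_2}{y}|^2$ over $\nu$ are at least $\tau$. So there are $y,y'\in\supp\nu$ with $|\ip{e_1}{y}|^2\ge\tau$ and $|\ip{e_2}{y'}|^2\ge\tau$. Choose $\eta>0$ with $c-\eta^2>1/\sqrt3$.

For $0<\varepsilon<\tau$, let $K_\varepsilon$ be the sum of the eigenspaces of $\rho_\nu$ with eigenvalue at least $\varepsilon$. It is finite-dimensional and contains $e_1$ and $e_2$. It is invariant under $\Gamma$, because $\Gamma$ commutes with $\rho_\nu$. The union of these spaces is dense in $K$. So we may fix $\varepsilon$ such that the projections $\hat y,\hat y'$ of $y,y'$ to $K_\varepsilon$ are within $\eta$ of $y,y'$. The orbits of $y$ and $y'$ lie in $\supp\nu$. By Lemma~\ref{lem:limit}(1), any two vectors in $\Gamma\hat y\cup\Gamma\hat y'$ have an inner product of modulus at least $c-\eta^2$.

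Let $\Gamma'$ be the closure of the image of $\Gamma$ in the unitary group of $K_\varepsilon$. It is a compact Lie group. The last inequality holds for $\Gamma'$ as well, and \eqref{eq:chi} defines a continuous surjective homomorphism $\Gamma'\to S^1$. This homomorphism is nontrivial on some one-parameter subgroup, hence on the torus that is its closure, and hence on some circle in that torus. This circle acts on $e_1$ and $e_2$ with weights $mk$ and $ml$ for some integer $m\ne0$.

Normalizing $\hat y$ and $\hat y'$ does not decrease the moduli of inner products. So Proposition~\ref{prop:weights} applies to this circle and to the vectors $e_1$, $e_2$, $\hat y/|\hat y|$, $\hat y'/|\hat y'|$. We get $mk=\pm ml$.
\end{proof}

\subsection{From stabilizers to cohomology}

\begin{proof}[Proof of Proposition~\ref{prop:nilpotent}]
Let $\xi\in\cX$. By Lemma~\ref{lem:stabilizer}, the identity component of the stabilizer of $\xi$ is trivial or is one of the two circles $\{(\sigma,\sigma^{\pm1})\}$. So the stabilizer lies in the kernel of a character $\chi(\sigma,\sigma')=(\sigma\sigma'^{\pm1})^m$ with $m\ge1$. The function $t\xi\mapsto\chi(t)$ is then well defined on the orbit of $\xi$. Extend it continuously to a function $\varphi_0\colon\cX\to\C$, and put
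\[
 \varphi(\xi')=\int_{\mathbb T}\chi(t)^{-1}\varphi_0(t\xi')\,dt .
\]
Then $\varphi(\xi)=1$ and $\varphi(t\xi')=\chi(t)\varphi(\xi')$. Since $\cX$ is compact, there are finitely many such functions $\varphi_1,\ldots,\varphi_N$ with no common zero. We may assume that $N\ge1$. Note that $N$ does not depend on $n$.

On $F_n/\mathbb T$, let $\alpha$ and $\beta$ be the first Chern classes of the complex line bundles $z\C$ and $z'\C$. Each $\varphi_i\circ\Phi$ is a section of a complex line bundle whose first Chern class is a nonzero multiple of $\alpha+\beta$ or of $\alpha-\beta$. The direct sum of these $N$ bundles has a nowhere vanishing section, so the product of their Chern classes is zero. Hence $(\alpha^2-\beta^2)^N=0$ in $H^*(F_n/\mathbb T;\Q)$.

The map $F_n/\mathbb T\to P_n$ that remembers $\mu$ and $z\HH$ is a composite of two complex projective bundles. So it is injective on rational cohomology. By \eqref{eq:c2} it pulls $a-b$ back to $\beta^2-\alpha^2$, and the result follows.
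\end{proof}

\subsection{Extending the top class}\label{sec:extend}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $N$ from Proposition~\ref{prop:nilpotent} and let $m=n/\gcd(n,N!)$. Since $i\binom ni=n\binom{n-1}{i-1}$, the number $n$ divides $N!\binom ni$ for $1\le i\le N$. Hence $m$ divides $\binom ni$ for these $i$.

Let $\theta\colon H^*(\,\cdot\,;\Z)\to H^*(\,\cdot\,;\Q/\Z)$ be induced by the homomorphism $\Z\to\Q/\Z$ that sends $1$ to $1/m$. It kills multiples of $m$. It factors through rational cohomology, so it also kills every class that vanishes rationally.

In $H^*(P_n)$ we have the polynomial identities
\[
 a^n=a\sum_{i=0}^{n-1}a^ib^{n-1-i}-ab\sum_{i=0}^{n-2}a^ib^{n-2-i},\qquad
 \sum_{i=0}^{n-1}a^ib^{n-1-i}=\sum_{i=1}^n\binom ni a^{n-i}(b-a)^{i-1}.
\]
In the last sum, the terms with $i\le N$ are multiples of $m$, and the terms with $i>N$ vanish rationally. So $\theta$ kills the first term in the expression for $a^n$. The remaining term is symmetric in $a$ and $b$. It is therefore an integer polynomial in $c_2(E)$ and $c_4(E)$, and is the pullback of a class $y\in H^{4n}(\cB_n)$. Thus $\theta(a^n)$ is the pullback of $\theta(y)$ to $P_n$.

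On $\cA_n$ the centers form a quaternionic line bundle; let $x\in H^4(\cA_n)$ be its second Chern class. Over $\cA_n\cap\cB_n$ the center is a section of $P_n$ that pulls $a$ back to $x$. Hence $\theta(x^n)$ and $\theta(y)$ agree on $\cA_n\cap\cB_n$. By the Mayer--Vietoris sequence, there is a class $\omega\in H^{4n}(\cV_n;\Q/\Z)$ that restricts to $\theta(x^n)$ on $\cA_n$.

The map $\delta$ takes values in $\cA_n$, and $\delta^*x$ generates $H^4(\HP^n)$. So $\omega$ evaluates to $\pm1/m$ on $\delta_*[\HP^n]$. By Lemma~\ref{lem:measures}, any integer that annihilates the image of $[\HP^n]$ in $H_{4n}(U_r(\HP^n))$ also annihilates $\delta_*[\HP^n]$. Such an integer is therefore divisible by $m$.
\end{proof}

If $n>N!$, then $n/\gcd(n,N!)>1$, and Theorem~\ref{thm:lower} gives $\FillRad(\HP^n)\ge r$. Since $r<\frac12\arccos(-\frac13)$ was arbitrary, this and Theorem~\ref{thm:upper}(1) prove Theorem~\ref{thm:main}.

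\end{document}
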